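\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{Peaks, Products and Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin and Roichman expressed the descent set distribution of a fine set in terms
of character values of the symmetric group, by inverting a matrix of
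Walsh-Hadamard type. We show that each column of this matrix lists the
coefficients of a product of linear factors. Their formula follows by
evaluating the product at one point. The determinant of the matrix and the
characterizations of fine sets are deduced as well, the latter without
Kazhdan-Lusztig theory.
\end{abstract}

\keywords{Symmetric group, character formulas, descents, fine sets}

\maketitle

\section{Introduction}\label{section:intro}

\subsection{Overview}\
\medskip

A number of characters of the symmetric group can be computed by a signed count
of objects with unimodal descent sets. Adin and Roichman~\cite{AR} proved that
every such formula can be inverted. Their proof uses two coupled matrix
recursions, a M\"obius transformation, and the inductive inversion of a
one-parameter family of matrices. The inversion can also be obtained from
noncommutative symmetric functions~\cite{GKLLRT}, or from bijections of
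Alexandersson and Sulzgruber~\cite{AS}.

The proof given here consists of expanding a product of linear factors and
substituting numbers for its variables. It needs no induction, no bijection and
no outside result. Its relation to the earlier proofs is described in
Subsection~\ref{subsection:earlier}.

\subsection{Outline and main results}\
\medskip

Section~\ref{section:product} contains the whole proof of the main theorem.
Sections~\ref{section:matrices} and~\ref{section:context}, which are independent
of each other, derive the two other theorems announced in~\cite{AR}.

\subsubsection{Fine sets}\
\medskip

Throughout, $I$, $J$ and $D$ are subsets of $[n-1]=\{1,\ldots,n-1\}$, and modules
are complex and finite dimensional. A {\em run} of $J$ is a maximal nonempty
interval contained in $J$. Put
\[
a_{J,D}:=
\begin{cases}
(-1)^{|J\cap D|}, & \text{if $D$ meets each run of $J$ in an initial segment,}\\
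& \text{possibly empty;}\\
0, & \text{otherwise.}
\end{cases}
\]
Let $W_J\le S_n$ be generated by the transpositions $s_j=(j,j+1)$, $j\in J$, and
let $c_J$ be the product of these generators, in any order.

\begin{defn}\label{d.fine}
A finite set $\BBB$, with a map $\Des$ from $\BBB$ to the subsets of $[n-1]$, is
{\em fine} for an $S_n$-module with character $\chi$ if
\[
\chi(c_J)=\sum_{b\in\BBB}a_{J,\Des(b)}\qquad(\forall J\subseteq[n-1]).
\]
\end{defn}

This is the definition of~\cite{AR}, with subsets in place of compositions.
Indeed, if $J=I(\mu)$ is the set of elements of $[n-1]$ which are not partial
sums of the composition $\mu$ of $n$, then $c_J$ has cycle type $\mu$, and
$a_{J,D}\ne0$ means that $D$ is $\mu$-unimodal.

\begin{theorem}\label{t.main}{\rm\cite[Theorems 1.4 and 7.2]{AR}}\\
Let $\BBB$ be fine for a module with character $\chi$. For every $I$, with runs
$I_1,\ldots,I_t$,
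\[
|\{b\in\BBB:\Des(b)\supseteq I\}|
=\frac{1}{|W_I|}\sum_{J\subseteq I}(-1)^{|J|}\chi(c_J)
\prod_{k=1}^{t}\prod_{i\in I_k\cap J}(\max(I_k)-i+1).
\]
Consequently, $\chi$ determines the distribution of $\Des$ on $\BBB$.
\end{theorem}

\subsubsection{Matrices}\
\medskip

The matrices of~\cite{AR} are given by $A_0=B_0=(1)$ and, for $m\ge1$,
\begin{equation}\label{e.rec}
A_m=\begin{pmatrix}A_{m-1}&A_{m-1}\\A_{m-1}&-B_{m-1}\end{pmatrix},\qquad
B_m=\begin{pmatrix}A_{m-1}&A_{m-1}\\0&-B_{m-1}\end{pmatrix}.
\end{equation}
In particular $\det A_1=-2$ and $\det B_1=-1$.

\begin{theorem}\label{t.det}{\rm\cite[Theorem 1.2]{AR}}
For $m\ge2$,
\[
\det A_m=(m+1)\prod_{k=2}^{m}k^{2^{m-1-k}(m+4-k)},\qquad
\det B_m=\prod_{k=2}^{m}k^{2^{m-1-k}(m+2-k)}.
\]
\end{theorem}

\subsubsection{Characterizations}\
\medskip

The tableaux and symmetric functions in the next statement are recalled in
Subsection~\ref{subsection:classical}.

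\begin{theorem}\label{t.char}{\rm\cite[Theorems 1.5 and 9.7]{AR},
\cite[Theorem 3.2]{AAER}}\\
Let $V\cong\bigoplus_{\la\vdash n}m_\la S^\la$. For a finite set $\BBB$ with a
map $\Des$ as above, the following are equivalent.
\begin{itemize}
\item[$(i)$] $\BBB$ is fine for $V$.
\item[$(ii)$] There is a $\Des$-preserving bijection from $\BBB$ to the disjoint
union, over all $\la\vdash n$, of $m_\la$ copies of $\SYT(\la)$.
\item[$(iii)$] $\sum_{b\in\BBB}F_{\Des(b)}=\sum_{\la\vdash n}m_\la s_\la$.
\item[$(iv)$] $V$ has a basis $(C_b)_{b\in\BBB}$ such that $s_iC_b=-C_b$ for
$i\in\Des(b)$, while for $i\notin\Des(b)$ the vector $s_iC_b-C_b$ is a linear
combination of those $C_{b'}$ with $i\in\Des(b')$.
\end{itemize}
In particular, $\BBB$ is fine for some module if and only if
$\sum_bF_{\Des(b)}$ is symmetric and Schur positive.
\end{theorem}

\section{Preliminaries and notation}\label{section:prelim}

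\subsection{Runs}\
\medskip

Let $I$ have runs $I_1,\ldots,I_t$. For $1\le i\le n$ put
\[
r_i=r_i(I):=
\begin{cases}
\max(I_k)-i+1,&\text{if }i\in I_k;\\
0,&\text{if }i\notin I.
\end{cases}
\]
Along the run $I_k$ these numbers are $|I_k|,\ldots,2,1$. Hence
\begin{equation}\label{e.r}
r_i=r_{i+1}+1\quad(\forall i\in I),\qquad
\prod_{i\in I}(1+r_i)=\prod_{k=1}^t(|I_k|+1)!=|W_I|.
\end{equation}
We abbreviate
\[
N_\BBB(I):=|\{b\in\BBB:\Des(b)\supseteq I\}|.
\]
These numbers determine the distribution of $\Des$, since by inclusion-exclusion
\begin{equation}\label{e.ie}
|\{b\in\BBB:\Des(b)=D\}|=\sum_{I\supseteq D}(-1)^{|I\setminus D|}N_\BBB(I).
\end{equation}

\subsection{Tableaux and symmetric functions}\label{subsection:classical}\
\medskip

This material is needed only for Theorem~\ref{t.char}.

For a partition $\la$ of $n$, let $\la'$ be its conjugate, $S^\la$ the
irreducible module, $s_\la$ the Schur function, and $\SYT(\la)$ the set of
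standard Young tableaux of shape $\la$. For such a tableau $T$, the set
$\Des(T)$ consists of those $i$ whose row is strictly above the row of $i+1$.
Transposing $T$ replaces $\Des(T)$ by its complement in $[n-1]$. The fundamental
quasi-symmetric function $F_D$ is the sum of the monomials
$x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ with $i_j<i_{j+1}$ for
$j\in D$.

We use two textbook facts.

\begin{fact}\label{f.F}\cite[\S7.19]{EC2}, \cite[\S I.3]{Mac}
The functions $F_D$ are linearly independent, and
$s_\la=\sum_{T\in\SYT(\la)}F_{\Des(T)}$. The Schur functions form a $\ZZ$-basis
of the symmetric functions with integer coefficients.
\end{fact}

\begin{fact}[Young's rule]\label{f.Young}\cite[\S7.18]{EC2}, \cite[\S I.7]{Mac}
For a composition $\mu$ of $n$, the dimension of the space of
$W_{I(\mu)}$-invariant vectors in $S^\la$ is the coefficient of
$x^\mu=x_1^{\mu_1}x_2^{\mu_2}\cdots$ in $s_\la$. Also,
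$S^\la\otimes\sign\cong S^{\la'}$.
\end{fact}

\section{A product formula}\label{section:product}

\subsection{Peaks}\
\medskip

\begin{defn}
A {\em peak} of $D$ is a pair $\{i,i+1\}\subseteq[n-1]$ with $i\notin D$ and
$i+1\in D$. An element of $[n-1]$ which lies in no peak of $D$ is {\em free}.
\end{defn}

Distinct peaks are disjoint, since a common element would be both in $D$ and
outside it. Moreover, $a_{J,D}\ne0$ exactly when $J$ contains no peak of $D$.
Define
\[
p_D(y_1,\ldots,y_{n-1}):=\sum_{J\subseteq[n-1]}(-1)^{|J|}a_{J,D}\prod_{j\in J}y_j.
\]

\begin{lemma}\label{t.product}
\[
p_D=\prod_{\{i,i+1\}\text{\rm\ a peak}}(1-y_i+y_{i+1})
\prod_{i\in D\text{\rm\ free}}(1+y_i)
\prod_{i\notin D\text{\rm\ free}}(1-y_i).
\]
\end{lemma}

\begin{proof}
The factors involve disjoint sets of variables. Expanding the product gives one
monomial for each set $J$ containing no peak. Its sign is
$(-1)^{|J\setminus D|}=(-1)^{|J|}a_{J,D}$.
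\end{proof}

\subsection{A proof of Theorem~\ref{t.main}}\
\medskip

Fix $I$, and substitute $y_i=r_i=r_i(I)$ in Lemma~\ref{t.product}. We claim that
\begin{equation}\label{e.key}
p_D(r_1,\ldots,r_{n-1})=
\begin{cases}
|W_I|,&\text{if }I\subseteq D;\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
If $I\subseteq D$ then $r_i=0$ outside $D$, so the product is
$\prod_{i\in D}(1+r_i)=|W_I|$. Otherwise let $i=\max(I\setminus D)$. If
$i+1\in D$ then $\{i,i+1\}$ is a peak, and its factor $1-r_i+r_{i+1}$ vanishes
by~\eqref{e.r}. If $i+1\notin D$ then $i$ is free and $i+1\notin I$, so the
factor $1-r_i$ vanishes. This proves~\eqref{e.key}.

Now sum~\eqref{e.key} over $D=\Des(b)$, $b\in\BBB$. By the definition of $p_D$,
\begin{equation}\label{e.sum}
|W_I|\,N_\BBB(I)=\sum_{J\subseteq I}(-1)^{|J|}
\Big(\sum_{b\in\BBB}a_{J,\Des(b)}\Big)\prod_{j\in J}r_j.
\end{equation}
If $\BBB$ is fine then the inner sum is $\chi(c_J)$, and this is the required
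formula. The distribution of $\Des$ is then given by~\eqref{e.ie}.
\qed

\begin{example}
For $n=3$ the four polynomials, and their values at the four points
$(r_1,r_2)$, are as follows.
\[
\begin{array}{c|c|cccc}
D&p_D&I=\emptyset&\{1\}&\{2\}&\{1,2\}\\
&&(0,0)&(1,0)&(0,1)&(2,1)\\ \hline
\emptyset&(1-y_1)(1-y_2)&1&0&0&0\\
\{1\}&(1+y_1)(1-y_2)&1&2&0&0\\
\{2\}&1-y_1+y_2&1&0&2&0\\
\{1,2\}&(1+y_1)(1+y_2)&1&2&2&6
\end{array}
\]
\end{example}

\subsection{Earlier proofs}\label{subsection:earlier}\
\medskip

The closest work is~\cite[\S2]{AS}. Alexandersson and Sulzgruber prove an
identity which becomes~\eqref{e.key} after reversing $[n-1]$, complementing $D$
and rescaling. They realize the coefficients as cardinalities of sets of
``consistent'' permutations, introduced in~\cite{BDHMN}, and treat three cases
by three bijections. Their three-term cancellation corresponds to the vanishing
of $1-r_i+r_{i+1}$. They also describe unimodality by the same forbidden pair,
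and use the disjointness of its occurrences to count the sets $J$ with
$a_{J,D}\ne0$. The step taken here is to refine that count to the factorization
in Lemma~\ref{t.product}, which we have not seen stated. It makes the auxiliary
permutations, their enumeration and the bijections unnecessary.

In the algebra of noncommutative symmetric functions~\cite[\S\S3--4]{GKLLRT},
the numbers $a_{J,D}$ are the coefficients of products of power sums in the
ribbon basis. An equivalent inversion follows there from the hook expansion of
a power sum, the multiplication rule for ribbons, and iteration of Newton's
identity. See~\cite{KhL} for a combinatorial treatment of related transition
matrices. The device of inverting a matrix through products with one vanishing
linear factor was used, for other bases of that algebra, by Lascoux, Novelli and
Thibon~\cite[\S\S3--4]{LNT}.

\section{The matrices}\label{section:matrices}

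\subsection{Entries and inverse}\
\medskip

Order the subsets $J$ of $[m]$ by the value of $\sum_{j\in J}2^{j-1}$. This
order extends inclusion.

\begin{lemma}
$A_m=(a_{J,D})_{J,D\subseteq[m]}$, and $B_m$ is obtained from this matrix by
replacing the entries with $m\in J\setminus D$ by zeros.
\end{lemma}

\begin{proof}
Let $J,D\subseteq[m-1]$. Adding $m$ to just one of the two sets does not change
$a_{J,D}$. Adding it to both changes the sign, unless $m-1\in J\setminus D$; in
that case $\{m-1,m\}$ becomes a peak inside $J$, and the entry becomes $0$.
Thus the matrices described satisfy~\eqref{e.rec}, and they equal $(1)$ for
$m=0$.
\end{proof}

Take $m=n-1$. Let $R_{I,J}:=(-1)^{|J|}\prod_{j\in J}r_j(I)$, let $\Delta$ be the
diagonal matrix with entries $|W_I|$, and let $Z_{I,D}$ be $1$ if $I\subseteq D$
and $0$ otherwise. Then~\eqref{e.key} reads
\begin{equation}\label{e.matrix}
R\,A_m=\Delta\,Z.
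\end{equation}
Here $Z$ is upper unitriangular, and $R$ is lower triangular with
$R_{I,I}=(-1)^{|I|}\prod_k|I_k|!$. Hence $A_m^{-1}=Z^{-1}\Delta^{-1}R$. The
matrix denoted $AM_m^{-1}$ in~\cite{AR} is $ZA_m^{-1}=\Delta^{-1}R$.

\subsection{A proof of Theorem~\ref{t.det}}\
\medskip

Taking determinants in~\eqref{e.matrix} gives
\[
\det A_m=\prod_{I\subseteq[m]}\Big((-1)^{|I|}\prod_k(|I_k|+1)\Big).
\]
The sign is $(-1)^{m2^{m-1}}=1$ for $m\ge2$. The factor $m+1$ occurs once. For
$2\le k\le m$, the factor $k$ occurs once for each run of length $k-1$. Two
intervals of this length touch an end of $[m]$, and each is a run of $2^{m-k}$
sets. Each of the other $m-k$ intervals is a run of $2^{m-1-k}$ sets. The total
is $2^{m-1-k}(m+4-k)$, as claimed.

By~\eqref{e.rec}, $\det B_m=\det A_{m-1}\det B_{m-1}$ for $m\ge2$. Thus
$\det B_2=2$, and the general formula follows by induction: the exponent of $m$
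is $1$, and that of $k<m$ is
\[
2^{m-2-k}(m+3-k)+2^{m-2-k}(m+1-k)=2^{m-1-k}(m+2-k).
\]
\qed

\section{Fine sets and eigenspaces}\label{section:context}

For an $S_n$-module $V$ put
\[
V_I:=\{v\in V:s_iv=-v\text{ for all }i\in I\},\qquad V_i:=V_{\{i\}}.
\]
We shall compare each condition of Theorem~\ref{t.char} with
\begin{equation}\label{e.dim}
N_\BBB(I)=\dim V_I\qquad(\forall I\subseteq[n-1]).
\end{equation}

\subsection{A dimension criterion}\
\medskip

\begin{proposition}\label{t.dim}
$\BBB$ is fine for $V$ if and only if~\eqref{e.dim} holds.
\end{proposition}

The proof uses the classical construction of a permutation cycle by cycle, known
as Feller's coupling~\cite{Feller}.

\begin{proof}
Write $w\in W_I$ in cycle notation, fixed points included, starting each cycle
with the least letter not yet used. The orbits of $W_I$ are intervals, and the
letters of each orbit occupy the positions in that same interval. Let
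$J\subseteq I$ be the set of all $i$ such that positions $i$ and $i+1$ lie in
one cycle. Then $w$ is conjugate to $c_J$ and has sign $(-1)^{|J|}$.

Exactly $\prod_{j\in J}r_j$ elements $w$ give a prescribed $J\subseteq I$.
Indeed, the letter in position $i+1$ is forced if $i\notin J$, and may be any of
the $r_i$ unused letters of the current orbit if $i\in J$. Since
$|W_I|^{-1}\sum_{w\in W_I}\sign(w)w$ projects $V$ onto $V_I$, the character
$\chi$ of $V$ satisfies
\[
|W_I|\dim V_I=\sum_{w\in W_I}\sign(w)\chi(w)
=\sum_{J\subseteq I}(-1)^{|J|}\chi(c_J)\prod_{j\in J}r_j.
\]
Subtract~\eqref{e.sum}, which holds for every $\BBB$. The differences
$\dim V_I-N_\BBB(I)$ are thus obtained from the differences
$\chi(c_J)-\sum_ba_{J,\Des(b)}$ by a triangular matrix with nonzero diagonal.
One family vanishes if and only if the other does.
\end{proof}

\subsection{Adapted bases}\
\medskip

\begin{defn}
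A basis $\CCC$ of $V$ is {\em adapted} if each $V_i$ is spanned by a subset of
$\CCC$. For $C\in\CCC$ we then put $\Des(C):=\{i:C\in V_i\}$.
\end{defn}

Given an adapted basis, $V_I=\bigcap_{i\in I}V_i$ is spanned by the basis
vectors with $\Des(C)\supseteq I$. Therefore
\begin{equation}\label{e.adapted}
N_\CCC(I)=\dim V_I\qquad(\forall I\subseteq[n-1]).
\end{equation}

In~\cite{AR} such bases are supplied by Kazhdan-Lusztig cells. We use two
elementary ideas instead. The first is a triangular basis of the group algebra,
in the spirit of Solomon~\cite{Solomon}; versions of it appear in~\cite{HT}
and~\cite[\S9]{GL}. The second is the standard choice of complements for a
family of subspaces; cf.~\cite[Ch.~1, \S7]{PP}.

\begin{lemma}\label{t.adapted}
Every $S_n$-module has an adapted basis.
\end{lemma}

\begin{proof}
First let $V=\CC[S_n]$, with the left action. For $w\in S_n$ let $L(w)$ be the
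set of all $i$ such that $i+1$ precedes $i$ in the one-line notation of $w$, and
put
\[
E_w:=\sum_{u\in W_{L(w)}}\sign(u)\,uw.
\]
Each orbit of $W_{L(w)}$ is an interval whose letters appear in $w$ in
decreasing order. Hence $uw$ has fewer inversions than $w$ for $u\ne1$, and the
$E_w$ form a basis. The $n!/2$ vectors $E_w$ with $i\in L(w)$ lie in $V_i$,
which has dimension $n!/2$. So this basis is adapted.

Now let $V$ be arbitrary. For each $D$ choose a basis $\CCC_D$ of a complement
to $\sum_{I\supsetneq D}V_I$ in $V_D$. By downward induction, $V_I$ is spanned
by the sets $\CCC_D$ with $D\supseteq I$. Taking $I=\emptyset$ shows that
\[
\delta(V):=\sum_{D}\dim\Big(V_D\Big/\sum_{I\supsetneq D}V_I\Big)-\dim V\ \ge\ 0,
\]
and that the sets $\CCC_D$ together form an adapted basis if $\delta(V)=0$.
Conversely, if $V$ has an adapted basis then the term indexed by $D$ counts its
vectors with descent set $D$, so $\delta(V)=0$.

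The function $\delta$ is nonnegative, is additive on direct sums, and vanishes
on $\CC[S_n]$. It therefore vanishes on every irreducible module, and hence on
every module.
\end{proof}

\subsection{A proof of Theorem~\ref{t.char}}\
\medskip

By Proposition~\ref{t.dim}, $(i)$ is equivalent to~\eqref{e.dim}.

Let $I=I(\mu)$. By Fact~\ref{f.Young}, $\dim(S^\la)_I$ is the coefficient of
$x^\mu$ in $s_{\la'}$. The coefficient of $x^\mu$ in $F_D$ is $1$ if
$D\cap I=\emptyset$, and $0$ otherwise. Fact~\ref{f.F} and transposition
therefore give
\[
\dim(S^\la)_I=|\{T\in\SYT(\la'):\Des(T)\cap I=\emptyset\}|=N_{\SYT(\la)}(I).
\]
Thus $\dim V_I=\sum_\la m_\la N_{\SYT(\la)}(I)$, and by~\eqref{e.ie} condition
$(ii)$ is equivalent to~\eqref{e.dim}.

Conditions $(ii)$ and $(iii)$ are equivalent by Fact~\ref{f.F}.

Since $V_i=\ker(s_i+1)=\operatorname{im}(s_i-1)$, condition $(iv)$ says exactly
that $V$ has an adapted basis $(C_b)_{b\in\BBB}$ with $\Des(C_b)=\Des(b)$. This
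implies~\eqref{e.dim}, by~\eqref{e.adapted}. Conversely, assume~\eqref{e.dim},
and take an adapted basis $\CCC$ from Lemma~\ref{t.adapted}. Then
$N_\BBB=N_\CCC$, so by~\eqref{e.ie} there is a $\Des$-preserving bijection
$\BBB\to\CCC$. This gives $(iv)$.

Finally, if $\sum_bF_{\Des(b)}$ is symmetric then its Schur coefficients are
integers, by Fact~\ref{f.F}. When they are nonnegative they are the
multiplicities $m_\la$ of a module, which proves the last assertion.
\qed

\begin{remark}
The case $\BBB=\SYT(\la)$ is Roichman's rule~\cite{Ro} for the irreducible
characters of $S_n$. The rule is an input to the proof of Theorem~\ref{t.char}
in~\cite{AR}. Here, as in~\cite{AS}, it is a consequence.
\end{remark}

\end{document}
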